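\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{counter}[thm]{Counterexample}

\renewcommand{\phi}{\varphi}
\newcommand{\PCTL}{\mathsf{PCTL}}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Ule}[1]{\mathbin{\mathsf{U}^{\le #1}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\simb}{\sim^{\mathsf{b}}}
\newcommand{\simt}{\sim^{\pm}}

\title{Bisimulations and PCTL Equivalences for Probabilistic Automata:\\ A Short Proof and a Correction}
\author{Claude}
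\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song, Zhang, Godskesen and Nielson characterized $\PCTL^*$ equivalence on finite probabilistic automata by a strong bisimulation. It is the limit of a chain of relations that characterize the bounded fragments of the logic. We give a short and complete proof of this theorem. Both the matching conditions and the probabilistic operators are read as statements about one quantity, the maximal probability of an event. A single identity then determines this quantity on unbounded events from its values on bounded ones. The companion theorem for $\PCTL$ is false as stated, as we show with a five-state automaton. We amend its definition and derive the amended theorem from the same two lemmas.
\end{abstract}

\section{Introduction}

Probabilistic automata (PAs)~\cite{SL95} combine nondeterministic and probabilistic choice, and their properties are commonly written in $\PCTL$~\cite{HJ94} or $\PCTL^*$~\cite{BA95}. Probabilistic bisimulation preserves these logics, but it also separates states that no formula separates. Segala~\cite{Seg95} asked for a behavioral equivalence without this defect.

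Song, Zhang, Godskesen and Nielson~\cite{SZGN13} answered by changing the order of two quantifiers: an event is fixed first, and the matching scheduler may depend on it. Table~\ref{tab:ex} shows their example. Let $s$ have transitions to $\mu_1$ and $\mu_2$, and let $r$ have transitions to all three distributions. No convex combination of $\mu_1$ and $\mu_2$ equals $\mu_3$. Yet every set of states is entered from $s$ and from $r$ with the same maximal probability.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|l}
 & $s_1$ & $s_2$ & $s_3$ & available in\\ \hline
$\mu_1$ & 0.3 & 0.3 & 0.4 & $s$ and $r$\\
$\mu_2$ & 0.5 & 0.4 & 0.1 & $s$ and $r$\\
$\mu_3$ & 0.4 & 0.3 & 0.3 & $r$ only
\end{tabular}
\caption{The distributions of~\cite[Fig.~1]{SZGN13}.}\label{tab:ex}
\end{table}

Comparing events of depth $i$ in this way gives relations $\sim_i$, with intersection $\sim$. The main theorem of~\cite[Section~4.3]{SZGN13} says that $\sim_i$ is the equivalence of depth-$i$ $\PCTL^*$, and that $\sim$ is $\PCTL^*$ equivalence. A companion theorem~\cite[Section~4.2]{SZGN13} makes the corresponding claims for $\PCTL$ and the branching bisimulations $\simb_i$ and $\simb$.

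The published argument shows by composing relations that each $\sim_i$ is an equivalence, handles depth one through a syntactic translation, and runs a simultaneous induction over states and paths. For the limit it refers to the $\PCTL$ case, where an until event is an increasing union of bounded events. That step does not cover $\PCTL^*$: an event such as ``$a$ holds infinitely often'' is in general not a monotone limit of bounded events. Our contributions are the following.
\begin{itemize}
\item We prove the $\PCTL^*$ theorem at full strength, for every depth and for the limit (Theorem~\ref{thm:main}). The proof needs no composition of relations, no translation between logics and no relation on paths. The limit follows from the identity~\eqref{eq:key}, which treats all path formulas at once.
\item We show that the $\PCTL$ theorem cannot be proved as stated. It fails for every depth $i\ge2$ and for the limit (Counterexample~\ref{cex}).
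\item We prove the parts of that theorem which are true, and we obtain exact characterizations of $\PCTL$ and its bounded fragments from an amended definition (Theorem~\ref{thm:pctl}).
\end{itemize}
No result of~\cite{SZGN13} is assumed. Beyond elementary topology and measure theory we use two textbook facts, stated as Facts~\ref{fact:reg} and~\ref{fact:opt}.

\paragraph{Organization of the paper.}
Sections~\ref{sec:pre} and~\ref{sec:pa} fix notation and recall the definitions. Section~\ref{sec:strong} contains the whole proof of the $\PCTL^*$ theorem. Section~\ref{sec:branching} treats $\PCTL$. Section~\ref{sec:related} credits earlier work, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:pre}

\paragraph{Downward closed and invariant sets.}
Let $\R$ be any relation on a set $S$. A set $C\subseteq S$ is \emph{$\R$ downward closed} if $s\mathrel{\R}r$ and $r\in C$ imply $s\in C$. It is \emph{$\R$ invariant} if $s\mathrel{\R}r$ implies $(s\in C\Leftrightarrow r\in C)$. Invariant sets are downward closed and form a Boolean algebra. When $\R$ is an equivalence, both notions describe the unions of classes.

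\paragraph{Infinite words.}
For a finite set $\Sigma$, give $\Sigma^\omega$ the product topology, which is metrizable. A subset of $\Sigma^\omega$ is \emph{bounded} if, for some $n$, membership in it depends only on the first $n$ letters.

\begin{fact}[{Regularity, \cite[Theorem~1.1]{Bil99}}]\label{fact:reg}
If $P$ is a Borel probability measure on a metric space and $W$ is a Borel set, then $P(W)=\sup\{P(K)\mid K\subseteq W,\ K\text{ closed}\}$.
\end{fact}

\section{Probabilistic automata, \texorpdfstring{$\PCTL^*$}{PCTL*} and bisimulations}\label{sec:pa}

\subsection{Probabilistic automata}

Fix a PA. As in~\cite{SZGN13}, it has a finite set $S$ of states and a labeling $L:S\to2^{\AP}$ with $\AP\neq\emptyset$. Each state $s$ has a finite nonempty set of transitions $s\to\mu$, where $\mu$ is a distribution on $S$.

A \emph{scheduler} $\sigma$ assigns to each nonempty finite sequence of states a distribution over the transitions of its last state. Together with a state $s$ it determines a Borel probability measure $\Prob_{\sigma,s}$ on $S^\omega$. This measure is concentrated on the paths that start in $s$, and it gives the prefix $t_0\dots t_n$ with $t_0=s$ the probability
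\begin{equation}\label{eq:cone}
\prod_{j<n}\ \sum_{t_j\to\mu}\sigma(t_0\dots t_j)(t_j,\mu)\cdot\mu(t_{j+1}).
\end{equation}
An \emph{event} is a Borel set $A\subseteq S^\omega$. Its \emph{value} at $s$ is
\[
V_s(A)=\sup_\sigma\Prob_{\sigma,s}(A).
\]
We say that $s$ and $r$ \emph{agree} on $A$ if $V_s(A)=V_r(A)$.

The schedulers form a product of finite-dimensional simplices, hence a compact space. For bounded $A$, the map $\sigma\mapsto\Prob_{\sigma,s}(A)$ is a finite sum of polynomials of the form~\eqref{eq:cone}. It is therefore continuous and attains its supremum.

\subsection{\texorpdfstring{$\PCTL^*$}{PCTL*} and its sublogics}

State formulas $\phi$ and path formulas $\psi$ of $\PCTL^*$ are given by
\[
\phi::=a\mid\neg\phi\mid\phi\wedge\phi\mid\PP_{\bowtie q}(\psi),\qquad
\psi::=\phi\mid\neg\psi\mid\psi\wedge\psi\mid\X\psi\mid\psi\U\psi,
\]
where $a\in\AP$, $q\in[0,1]$ and ${\bowtie}\in\{<,\le,\ge,>\}$. A path formula is thus an LTL formula built from finitely many state formulas, which we call its \emph{components}. We identify it with the set of paths that satisfy it. This set is Borel, since $\mathsf{X}$ takes a preimage under the shift and $\mathsf{U}$ takes a countable union of finite intersections of such preimages. We also allow sets of states in place of components, as in $\X C$.

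We have $s\models\PP_{\bowtie q}(\psi)$ iff $\Prob_{\sigma,s}(\psi)\bowtie q$ for all $\sigma$. The set of states satisfying $\phi$ is $\Sat(\phi)$. The \emph{depth} of a path formula is its nesting depth of $\mathsf{X}$, components having depth $0$. The sublogics are these:
\begin{itemize}
\item $\PCTL^{*-}$ omits $\mathsf{U}$, and $\PCTL^{*-}_i$ further requires every path formula to have depth at most~$i$.
\item $\PCTL$ has only the path formulas $\X\phi$, $\phi\Ule{n}\phi'$ and $\phi\U\phi'$. Here $\phi\Ule{n}\phi'$ requires $\phi'$ to be reached within $n$ steps, and is expressible in depth $n$.
\item $\PCTL^-$ omits the unbounded until from $\PCTL$, and $\PCTL^-_i$ further requires $n\le i$.
\end{itemize}
For a logic $\Lo$, we write $s\sim_\Lo r$ if $s$ and $r$ satisfy the same state formulas of $\Lo$.

\begin{fact}[{Optimal schedulers, \cite{CY98}, \cite[Section~10.6]{BK08}}]\label{fact:opt}
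In a finite PA, for every state $s$ and every LTL formula $\psi$ over sets of states, some scheduler attains $V_s(\psi)$.
\end{fact}

The semantics can therefore be written in terms of values:
\begin{equation}\label{eq:sem}
\begin{aligned}
s\models\PP_{\le q}(\psi)&\iff V_s(\psi)\le q, &\qquad s\models\PP_{\ge q}(\psi)&\iff V_s(\neg\psi)\le1-q,\\
s\models\PP_{<q}(\psi)&\iff V_s(\psi)<q, & s\models\PP_{>q}(\psi)&\iff V_s(\neg\psi)<1-q.
\end{aligned}
\end{equation}
Fact~\ref{fact:opt} is needed only for the second line, and only when $\psi$ is unbounded. It is not used anywhere else.

\subsection{Strong bisimulation and strong branching bisimulation}

The definitions in~\cite{SZGN13} require, for certain bounded events $A$, that each scheduler from $s$ be matched by a scheduler from $r$ giving $A$ at least the same probability, and conversely. Values of bounded events are attained, so this says exactly that $s$ and $r$ agree on $A$. We state the definitions in that form.

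For $C_0,\dots,C_i\subseteq S$, the \emph{cone} $[C_0\dots C_i]$ is the set of paths $t_0t_1\dots$ with $t_j\in C_j$ for all $j\le i$. Note also that $V_s(\X C)=\max_{s\to\mu}\mu(C)$.

\begin{defi}[\cite{SZGN13}]\label{def:strong}
A relation $\R\subseteq S\times S$ is a \emph{strong $i$-depth bisimulation} if $s\mathrel{\R}r$ implies the following.
\begin{itemize}
\item For $i=1$: $L(s)=L(r)$, and $s,r$ agree on $\X C$ for every $\R$ downward closed $C$.
\item For $i>1$: $s\sim_{i-1}r$, and $s,r$ agree on every union of cones $[C_0\dots C_i]$ with all $C_j$ $\R$ downward closed.
\end{itemize}
Here $\sim_i$ is the union of all strong $i$-depth bisimulations, and ${\sim}=\bigcap_{i\ge1}{\sim_i}$.
\end{defi}

The original also admits shorter cones in the union. This changes nothing, since they can be padded with $S$.\footnote{We count the length of a cone in transitions, as the proof in~\cite[Section~4.3]{SZGN13} does. Counting sets instead, as in Section~3.1 of that paper, shifts the indices $i\ge2$ by one and leaves $\sim$ unchanged.}

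\begin{defi}[\cite{SZGN13}]\label{def:branching}
A \emph{strong $1$-depth branching bisimulation} is a strong $1$-depth bisimulation. For $i>1$, a relation $\R$ is a \emph{strong $i$-depth branching bisimulation} if $s\mathrel{\R}r$ implies that $s\simb_{i-1}r$ and that $s,r$ agree on $C\Ule{i}C'$ for all $\R$ downward closed $C,C'$. Here $\simb_i$ is the union of all strong $i$-depth branching bisimulations, and ${\simb}=\bigcap_{i\ge1}{\simb_i}$.
\end{defi}

The original uses deterministic schedulers in this definition. They give the same values, by backward induction: $V_t(C\Ule{n}C')$ is $1$ on $C'$, satisfies
\begin{equation}\label{eq:bellman}
V_t(C\Ule{n}C')=\max_{t\to\mu}\sum_{u\in S}\mu(u)\,V_u(C\Ule{n-1}C')\qquad(t\in C\setminus C',\ n\ge1),
\end{equation}
and is $0$ in all other cases.

\section{Strong bisimulation characterizes \texorpdfstring{$\PCTL^*$}{PCTL*}}\label{sec:strong}

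We prepare two lemmas. The first reduces logical equivalence to agreement on events, and the second passes from bounded to unbounded events.

\subsection{Formulas and values}

\begin{lem}\label{lem:logic}
Let $\Lo$ be any of the logics above.
\begin{enumerate}
\item[(1)] Every union of $\sim_\Lo$ classes is $\Sat(\phi)$ for some $\phi$ in $\Lo$. If $s\sim_\Lo r$, then $s,r$ agree on $\psi$ and on $\neg\psi$ for every path formula $\psi$ of $\Lo$.
\item[(2)] Let $\R$ be a relation such that related states have the same label and agree on $\psi$ and on $\neg\psi$, for every path formula $\psi$ of $\Lo$ whose components define $\R$ invariant sets. Then $\R\subseteq{\sim_\Lo}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sets $\Sat(\phi)$ form a Boolean algebra of subsets of the finite set $S$, and its minimal nonempty members are the $\sim_\Lo$ classes. Equivalent states satisfy $\PP_{\le q}(\psi)$ and $\PP_{\ge q}(\psi)$ for the same thresholds $q$, so they have the same values by~\eqref{eq:sem}.

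(2) By induction on $\phi$, every $\Sat(\phi)$ is $\R$ invariant. Atomic propositions and Boolean connectives are immediate. For $\PP_{\bowtie q}(\psi)$, the components of $\psi$ are invariant by induction, so the hypothesis and~\eqref{eq:sem} apply.
\end{proof}

\subsection{From bounded to unbounded events}

\begin{lem}\label{lem:limit}\leavevmode
\begin{enumerate}
\item[(1)] If $A_1\supseteq A_2\supseteq\cdots$ are bounded events, then $V_s(\bigcap_nA_n)=\inf_nV_s(A_n)$.
\item[(2)] Let $\pi$ map $S$ to a finite set $\Sigma$, and apply it to paths letter by letter. If $s,r$ agree on $\pi^{-1}W$ for every bounded $W\subseteq\Sigma^\omega$, then they do so for every Borel $W\subseteq\Sigma^\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $p$ be the infimum. The sets $\{\sigma\mid\Prob_{\sigma,s}(A_n)\ge p\}$ are nonempty, closed and decreasing. By compactness some $\sigma$ lies in all of them, and then $\Prob_{\sigma,s}(\bigcap_nA_n)\ge p$. The reverse inequality holds by monotonicity.

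(2) For a closed set $K\subseteq\Sigma^\omega$, let $K_n$ consist of the words that share their first $n$ letters with some word of $K$. The sets $K_n$ are bounded and decrease to $K$. With $K$ ranging over the closed subsets of $W$, we have
\begin{equation}\label{eq:key}
V_s(\pi^{-1}W)=\sup_\sigma\,\sup_K\,\Prob_{\sigma,s}(\pi^{-1}K)=\sup_KV_s(\pi^{-1}K)=\sup_K\,\inf_n\,V_s(\pi^{-1}K_n).
\end{equation}
The first equality is Fact~\ref{fact:reg} for the image of $\Prob_{\sigma,s}$ under $\pi$. The second exchanges two suprema, and the third is (1). By hypothesis the right-hand side is the same for $s$ and $r$.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm:main}
${\sim_i}={\sim_{\PCTL^{*-}_i}}$ for every $i\ge1$, and ${\sim}={\sim_{\PCTL^{*-}}}={\sim_{\PCTL^*}}$.
\end{thm}

\begin{proof}
Write $\equiv_i$ for $\sim_{\PCTL^{*-}_i}$.

\smallskip\noindent
(1) ${\equiv_i}\subseteq{\sim_i}$. We show by induction on $i$ that $\equiv_i$ is a strong $i$-depth bisimulation. It preserves labels, and for $i>1$ we have ${\equiv_i}\subseteq{\equiv_{i-1}}\subseteq{\sim_{i-1}}$. By Lemma~\ref{lem:logic}(1), each $\equiv_i$ downward closed set $C$ is defined by a formula $\phi_C$. So each event in Definition~\ref{def:strong} is $\X\phi_C$ or a finite disjunction of formulas $\bigwedge_{j\le i}\mathsf{X}^j\phi_{C_j}$. These have depth at most $i$, so equivalent states agree on them by the same lemma.

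\smallskip\noindent
(2) ${\sim_i}\subseteq{\equiv_i}$. Let $\R$ be a strong $i$-depth bisimulation and let $s\mathrel{\R}r$. Then $s\sim_1r$, so the labels coincide. Let $\psi$ be a path formula of $\PCTL^{*-}_i$ with $\R$ invariant components. The components partition $S$ into invariant cells, and the truth of $\psi$ depends only on the cells of the first $i+1$ states. Hence $\psi$ and $\neg\psi$ are unions of cones $[C_0\dots C_i]$ of cells. For $i>1$, the states $s,r$ agree on such unions by definition. For $i=1$, they lie in the same cell, and on paths starting in that cell such a union coincides with $\X C$ for a union $C$ of cells. So they agree again. Lemma~\ref{lem:logic}(2) gives $\R\subseteq{\equiv_i}$.

\smallskip\noindent
(3) The limit. Every $\PCTL^{*-}$ formula lies in some $\PCTL^{*-}_i$, so ${\sim}={\sim_{\PCTL^{*-}}}\supseteq{\sim_{\PCTL^*}}$. For the converse, let $\pi:S\to\Sigma=S/{\sim}$ be the quotient map and let $s\sim r$. If $W\subseteq\Sigma^\omega$ is bounded, then $\pi^{-1}W$ is a finite union of cones of classes. As in (1), it is defined by a $\PCTL^{*-}$ path formula, so $s,r$ agree on it. By Lemma~\ref{lem:limit}(2), they agree on $\pi^{-1}W$ for every Borel $W$. A path formula with $\sim$ invariant components can be read as an LTL formula over $\Sigma$, so both it and its negation are events of this form. Lemma~\ref{lem:logic}(2) gives ${\sim}\subseteq{\sim_{\PCTL^*}}$.
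\end{proof}

The auxiliary statements of~\cite{SZGN13} about $\sim_i$ now follow from the theorem. The relations $\sim_i$ are equivalences and decrease with $i$, so on the finite set $S$ they are eventually constant.

\section{Strong branching bisimulation and \texorpdfstring{$\PCTL$}{PCTL}}\label{sec:branching}

\subsection{A counterexample}

It is claimed in~\cite[Section~4.2]{SZGN13} that ${\simb_i}={\sim_{\PCTL^-_i}}$ for all $i\ge1$ and that ${\simb}={\sim_\PCTL}$. The soundness argument there treats $\PP_{\le q}$ and regards the other operators as similar. By~\eqref{eq:sem}, however, $\PP_{\ge q}(\psi)$ depends on the value of $\neg\psi$. Unions of cones of cells are closed under complement, but until events are not.

\begin{counter}\label{cex}
Take the states $s,r,s_1,s_2,s_3$, with the transitions of $s$ and $r$ given by Table~\ref{tab:ex}. Let $s_1$ and $s_2$ be absorbing. Let the only transition of $s_3$ lead to $s_2$ with probability $1/4$ and back to $s_3$ with probability $3/4$. There is one atomic proposition $b$, and it holds only in $s_2$.

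\emph{The states $s$ and $r$ are not $\PCTL^-_2$ equivalent.} If the first transition leads to $\mu$, then $b$ is reached within two steps with probability $\mu(s_2)+\mu(s_3)/4$. For $\mu_1,\mu_2,\mu_3$ this is $0.4$, $0.425$ and $0.375$. So $\PP_{\ge0.4}(\mathit{true}\Ule{2}b)$ holds in $s$ and fails in $r$.

\emph{Nevertheless $s\simb r$.} Let $\R$ be the equivalence whose only nontrivial class is $\{s,r\}$. We show by induction that it is a strong $i$-depth branching bisimulation for every $i$. The labels of $s$ and $r$ coincide, so only the agreement conditions need checking. For $f\in[0,1]^3$ write $\mu\cdot f=\sum_k\mu(s_k)f_k$. Then
\[
\mu_3\cdot f-\mu_1\cdot f=0.1\,(f_1-f_3),\qquad
\mu_3\cdot f-\mu_2\cdot f=0.1\,(2f_3-f_1-f_2).
\]
Hence $\mu_3\cdot f$ can exceed both $\mu_1\cdot f$ and $\mu_2\cdot f$ only if
\begin{equation}\label{eq:chain}
f_1>f_3>f_2.
\end{equation}
An indicator vector does not satisfy~\eqref{eq:chain}, which settles $i=1$.

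Let $i>1$ and let $C,C'$ be unions of classes. Unless $\{s,r\}\subseteq C\setminus C'$, the values of $C\Ule{i}C'$ at $s$ and $r$ are both $0$ or both $1$. In the remaining case, by~\eqref{eq:bellman}, they can differ only if the numbers $f_k=V_{s_k}(C\Ule{i-1}C')$ satisfy~\eqref{eq:chain}. Then $f_2<1$, so $s_2\notin C'$. Only $s_2$ and $s_3$ are reachable from $s_3$, so $f_3$ is $1$ if $s_3\in C'$ and $0$ otherwise. Both values contradict~\eqref{eq:chain}.

Thus ${\simb_i}\ne{\sim_{\PCTL^-_i}}$ for every $i\ge2$, and ${\simb}\ne{\sim_\PCTL}$.
\end{counter}

\subsection{Two-sided branching bisimulation}

We make two changes to Definition~\ref{def:branching}. Complements are compared as well, which amounts to matching minimal probabilities. Also, the next-step events and the shorter until events are tested on the downward closed sets of $\R$ itself, rather than on those of a coarser relation.

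\begin{defi}\label{def:two}
For $i\ge1$, a relation $\R$ is a \emph{two-sided $i$-depth branching bisimulation} if $s\mathrel{\R}r$ implies that $L(s)=L(r)$ and that $s,r$ agree on the events $\X C$ and $C\Ule{n}C'$ and on their complements, for all $n\le i$ and all $\R$ downward closed $C,C'$. Let $\simt_i$ be the union of these relations, and let ${\simt}=\bigcap_{i\ge1}{\simt_i}$.
\end{defi}

\begin{thm}\label{thm:pctl}\leavevmode
\begin{enumerate}
\item[(1)] ${\sim_{\PCTL^-_i}}={\simt_i}\subseteq{\simb_i}$ for every $i\ge1$, with equality throughout for $i=1$.
\item[(2)] ${\sim_\PCTL}={\sim_{\PCTL^-}}={\simt}\subseteq{\simb}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma~\ref{lem:logic}(1), $\sim_{\PCTL^-_i}$ is a two-sided $i$-depth branching bisimulation. By Lemma~\ref{lem:logic}(2), it contains every other one. It is also contained in $\sim_{\PCTL^-_{i-1}}$ for $i>1$, so by induction on $i$ it satisfies Definition~\ref{def:branching}. Finally, $\PCTL^-_1$ is expressible in $\PCTL^{*-}_1$, so Theorem~\ref{thm:main} gives ${\simb_1}={\sim_1}\subseteq{\sim_{\PCTL^-_1}}$.

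(2) Intersecting over $i$ in (1) gives ${\sim_\PCTL}\subseteq{\sim_{\PCTL^-}}={\simt}\subseteq{\simb}$. Now let $s\sim_{\PCTL^-}r$, and let $C,C'$ be unions of $\sim_{\PCTL^-}$ classes. By Lemma~\ref{lem:logic}(1), $s,r$ agree on $\X C$, on each $A_n=C\Ule{n}C'$, and on their complements. The events $A_n$ increase to $A=C\U C'$. For every state $t$ we therefore have
\[
V_t(A)=\sup_nV_t(A_n),\qquad V_t(\neg A)=\inf_nV_t(\neg A_n),
\]
the first by exchanging suprema and the second by Lemma~\ref{lem:limit}(1). So $s,r$ agree on $A$ and $\neg A$ too, and Lemma~\ref{lem:logic}(2) gives ${\sim_{\PCTL^-}}\subseteq{\sim_\PCTL}$.
\end{proof}

\section{Related work}\label{sec:related}

The closest work is~\cite{SZGN13}. Definitions~\ref{def:strong} and~\ref{def:branching}, the statement of Theorem~\ref{thm:main}, the distributions in Table~\ref{tab:ex} and the description of cones by nested next operators all come from there. So does the completeness argument for $\simb_i$. Lemma~\ref{lem:logic} is the classical argument of Hennessy and Milner~\cite{HM85}, phrased in terms of values. One-step relations that compare probabilities set by set are also studied by Bernardo, De Nicola and Loreti~\cite{BDL13} and by Mio~\cite{Mio13}, whose upper probability bisimulations are the equivalences satisfying the agreement condition of depth one.

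The technique in Lemma~\ref{lem:limit} is not new either. Approximation by compact subsets is central to Choquet's theory of capacities~\cite{Cho54}. Regularity of the value is known for Blackwell games, by Martin~\cite{Mar98} and by Ashkenazi-Golan, Flesch, Predtetchinski and Solan~\cite{AFPS22}, and the latter also use the approximations $K_n$. With a single player it reduces to an exchange of suprema, so we need none of these results. Desharnais, Gupta, Jagadeesan and Panangaden~\cite{DGJP10} use capacities and compactness to characterize $\PCTL^*$ on alternating models, and~\cite[Section~7]{SZGN13} adapts their method to countable state spaces. What we add is the use of regularity on sets of paths to pass from bounded formulas to all of $\PCTL^*$, together with the counterexample and the amendment in Section~\ref{sec:branching}. We know of no other proof of Theorem~\ref{thm:main} and of no earlier correction of the $\PCTL$ statement.

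\section{Conclusion and future work}\label{sec:conclusion}

The characterization of $\PCTL^*$ by strong bisimulation follows from one induction on formulas and one identity for maximal probabilities. The characterization of $\PCTL$ fails in its published form, and the same two lemmas prove it for the amended definition.

We have not treated the weak bisimulations, the simulations or the countable automata of~\cite{SZGN13}. Its weak branching bisimulation also compares only maximal until probabilities, and its results for countable automata use $\simb_i$. These parts should be re-examined in the light of Counterexample~\ref{cex}.

\end{document}
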